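\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\pf{\noindent{\bf Proof. }}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\SS{{\mathbb S}}
\def\sC{{\cal C}}
\def\sP{{\cal P}}
\def\sN{{\cal N}}
\def\sH{{\cal H}}
\def\dd{{\sf d}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The Picard principle for Schr\"odinger operators with supercritical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many minimal positive solutions the equation $\Delta u=Vu$ can have at an isolated singularity in $\R^d$, $d\ge2$, when only the size of $V$ is prescribed. If $0\le V(x)\le\lambda^2|x|^{-2}(\log\log\frac1{|x|})^2$, the largest possible number equals the largest number of points on the unit sphere at mutual distances greater than $1/\lambda$. In particular, the Picard principle holds for all such potentials if and only if $\lambda\le1/\pi$. For the classes $|V(x)|\le|x|^{-2}m(\log\frac1{|x|})^2$ with $m$ non-decreasing, we give a necessary and sufficient integral test for each value of this number. For the Picard principle, the test is $\int^\infty m^{3/2}e^{-\pi m}ds=\infty$ in every dimension. Consequences include a sharp Liouville theorem and a ratio limit theorem for the heat kernel.
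\end{abstract}

\section{Introduction}\label{s:intro}

Let $d\ge2$ and let $V$ be a locally bounded Borel function on $\R^d_0:=\R^d\setminus\{0\}$. The behavior of the heat kernel and the Green function of the Schr\"odinger operator $\Delta-V$ near the origin is governed by the positive solutions of
\begin{equation}\label{e:main}
\Delta u=Vu.
\end{equation}
This paper is about the number of such solutions.

We always assume that \eqref{e:main} has a positive solution in some punctured ball $\{0<|x|<R_0\}$. This is automatic for a killing potential, that is, for $V\ge0$. For $R<R_0$, consider the cone of non-negative solutions in $\{0<|x|<R\}$ that vanish continuously on $\{|x|=R\}$. The number of its extreme rays does not depend on $R$. It is the number of minimal Martin boundary points over the origin, and it is called the {\it Picard dimension} $\dim V$; see \cite{Mu86,Na74,Pi94}. The {\it Picard principle} is the statement that $\dim V=1$. In terms of the Green function $G$ of the punctured ball, it says that $G(x,y)/G(x,y_0)$ has a limit as $x\to0$.

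Potentials of size $|x|^{-2}$ are critical, and for them the picture is well understood. Kawamura \cite{Ka79} proved the Picard principle in the plane for $0\le V\le C|x|^{-2}$, as conjectured by Nakai. Murata \cite{Mu86} and Pinchover \cite{Pi94} treated higher dimensions, signed potentials and operators of Fuchsian type. For heat kernel estimates with critical potentials, see \cite{IKO17,MS04}, and for a recent boundary Harnack principle at this scale, see \cite{Ha26}.

For supercritical potentials, the precise results concern radial potentials and their small perturbations. Cho, Kim and Song \cite{CKS25} obtained two-sided heat kernel and Green function estimates when $V=\kappa|x|^{-2-2\beta}+O(|x|^{-2-\beta'})$ with $\beta'<\beta$, using barriers built from an explicit radial solution. For radial $V$, separation of variables shows that $\dim V$ is either one or the cardinality of the continuum. For $V=|x|^{-2}(\log\frac1{|x|})^a$, it is one exactly when $a\le2$; see \cite{KN76,Mu86,Na74}.

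The radial results cannot be transferred to general potentials by comparison. Nakai and Tada showed that every positive integer is the Picard dimension of some killing potential in the plane \cite{NT84}. They also found potentials $0\le V_1\le V_2$ with $\dim V_1=2$ and $\dim V_2=1$ \cite{NT85}. This leaves a basic question. How far beyond $|x|^{-2}$ can an arbitrary potential go before the Picard principle fails, and how many minimal solutions can then appear? To the best of our knowledge, no sharp answer has been given in any dimension.

The answer involves spherical codes. Let $\SS$ be the unit sphere of $\R^d$ with its geodesic distance $\angle$. For $\lambda>0$, let $A(d,\lambda)$ be the largest cardinality of a subset of $\SS$ in which any two distinct points are at distance greater than $1/\lambda$.

\begin{thm}\label{t:killing}
Let $d\ge2$ and $\lambda>0$. The maximum of $\dim V$ over all potentials satisfying
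\begin{equation}\label{e:loglog}
0\le V(x)\le\frac{\lambda^2}{|x|^2}\Big(\log\log\frac1{|x|}\Big)^2\quad\text{near the origin}
\end{equation}
is equal to $A(d,\lambda)$, and it is attained by a smooth potential. In particular, the Picard principle holds for all potentials satisfying \eqref{e:loglog} if and only if $\lambda\le1/\pi$.
\end{thm}

In the plane, $A(2,\lambda)=\lceil2\pi\lambda\rceil-1$ for $\lambda>1/\pi$. For $\lambda$ slightly larger than $3/\pi$, $A(d,\lambda)$ is the kissing number of $\R^d$, which is $12$ for $d=3$ and $240$ for $d=8$; see \cite{CS99}.

If the sign of $V$ is not prescribed, we obtain an exact integral test. For $N\ge2$, define
\begin{equation}\label{e:theta}
\theta_N:=\max_{\omega_1,\dots,\omega_N\in\SS}\ \min_{i\ne j}\angle(\omega_i,\omega_j),
\qquad
\gamma_N:=\begin{cases}3/2&\text{if }N=2,\\ (5-d)/2&\text{if }N\ge3.\end{cases}
\end{equation}
Thus $\theta_2=\pi$, and $\theta_N\le\theta_3=2\pi/3$ for $N\ge3$.

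\begin{thm}\label{t:test}
Let $d\ge2$ and $N\ge2$, and let $m:[0,\infty)\to[1,\infty)$ be non-decreasing. The following are equivalent.

\smallskip
\noindent(i) $\dim V<N$ for every potential satisfying
\begin{equation}\label{e:class}
|V(x)|\le\frac1{|x|^2}\,m\Big(\log\frac1{|x|}\Big)^2\quad\text{near the origin}.
\end{equation}

\noindent(ii) $\displaystyle\int_0^\infty m(s)^{\gamma_N}e^{-\theta_Nm(s)}ds=\infty$.

\smallskip
In particular, the Picard principle holds for all potentials satisfying \eqref{e:class} if and only if
$$
\int_0^\infty m(s)^{3/2}e^{-\pi m(s)}ds=\infty.
$$
\end{thm}

For example, the bound
$$
\pi|x|\,|V(x)|^{1/2}\le\log\log\frac1{|x|}+a\log\log\log\frac1{|x|}
$$
guarantees the Picard principle if and only if $a\le5/2$. No regularity of $V$ is needed, and $m$ is only assumed to be monotone. For killing potentials we prove a weaker sufficient condition than (ii); see Proposition \ref{p:upper}. It gives the endpoint cases of Theorem \ref{t:killing}. We do not determine the exact integral test for that smaller class.

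For radial killing potentials in the plane, Kawamura and Nakai \cite{KN76} showed that $\dim(cV)=\dim V$ for all $c>0$. This homogeneity fails in general.

\begin{cor}\label{c:homog}
For all $d\ge2$ and $c\in(0,1)$, there is a smooth potential $V\ge0$ on $\R^d_0$ with $\dim V=2$ and $\dim(cV)=1$.
\end{cor}

The Kelvin transform moves the singularity to infinity and gives the following Liouville theorem. Here $p(t,x,y)$ denotes the heat kernel of $\Delta-V$.

\begin{cor}\label{c:Liouville}
Let $V\ge0$ be locally bounded on $\R^d$, $d\ge2$, and suppose that
$$
V(x)\le\frac{(\log\log|x|)^2}{\pi^2|x|^2}\quad\text{for all large }|x|.
$$
Then \eqref{e:main} has a unique positive solution $h$ on $\R^d$ with $h(0)=1$, and
$$
\lim_{t\to\infty}\frac{p(t,x,y)}{p(t,0,0)}=h(x)h(y),\qquad x,y\in\R^d.
$$
Uniqueness can fail if $1/\pi^2$ is replaced by any larger constant.
\end{cor}

Our approach is analytic. Iterating the Harnack inequality over annuli gives the Picard principle when $\int^\infty e^{-Cm}ds=\infty$ for a large constant $C$, but it does not count solutions or give the exact test. We argue instead as follows. Each of $N$ minimal solutions dominates the others on its own open set, and these sets are disjoint. Each set carries a fixed positive flux toward the singularity. The flux forces a definite amount of mass to be present at every scale, and masses at angular distance $\theta$ interact with strength about $e^{-\theta m}$. Among $N$ points of the sphere, two are within distance $\theta_N$. On the other hand, the total interaction over all scales is finite.

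Some ingredients are classical. Counting solutions through disjoint open sets goes back to the Denjoy--Carleman--Ahlfors theorem and to Grigor'yan's massive sets \cite{Gr90}. The energy inequality for a quotient of two solutions in Lemma \ref{l:flux} is of the type used in \cite{BCN97}. Our examples are modeled on tunneling between potential wells \cite{AHS91,Ha80}. We also rely on the sharp spherical heat kernel estimates of Nowak, Sj\"ogren and Szarek \cite{NSS19}.

Organization of the paper: In Section \ref{s:2} we pass to the cylinder and prove a lower bound for the Green function of a slab. Section \ref{s:3} contains the interaction and flux estimates. They are combined in Section \ref{s:4} to bound the Picard dimension from above. In Section \ref{s:5} we construct the potentials that show optimality, and we complete the proofs of both theorems. The corollaries are proved in Section \ref{s:6}.

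\smallskip
\noindent{\bf Notations}: The letters $c$ and $C$ denote positive constants whose values may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $f^+:=\max\{f,0\}$. Solutions are weak solutions; they are of class $C^1$ because the potentials are locally bounded. The integer $N\ge2$ is fixed, and we abbreviate $\theta:=\theta_N$ and $\gamma:=\gamma_N$.

\section{Preliminaries}\label{s:2}

Let $\sC:=\R\times\SS$ be the cylinder with the product metric. In Sections \ref{s:2}--\ref{s:5}, $\Delta$ is the Laplacian of $\sC$ and $\Delta_\SS$ is that of $\SS$. We write $\dd$ for the distance on $\sC$, $B(x,r)$ for a ball in $\sC$, and $s(x)$ for the first coordinate of $x\in\sC$.

A function $u$ solves \eqref{e:main} if and only if $U(s,\omega):=e^{-(d-2)s/2}u(e^{-s}\omega)$ solves
\begin{equation}\label{e:W}
\Delta U=WU,\qquad W(s,\omega):=e^{-2s}V(e^{-s}\omega)+\frac{(d-2)^2}4.
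\end{equation}
Fix $s_*$ such that \eqref{e:W} has a positive solution in a neighborhood of $\{s\ge s_*\}$. Let $\sP$ be the cone of non-negative solutions on $\{s>s_*\}$ that vanish on $\{s=s_*\}$, so that $\dim V$ is the number of extreme rays of $\sP$. Put $\sC_T:=(s_*,T)\times\SS$. Since there is a positive solution on $\overline{\sC_T}$, the form $\int(|\nabla\varphi|^2+W\varphi^2)$ is coercive on $H^1_0(\sC_T)$, and the maximum principle holds in $\sC_T$.

By the Martin representation theorem, every element of $\sP$ is an integral of normalized extreme elements with respect to a unique measure, and domination of functions corresponds to domination of measures; see \cite{Mu86} and \cite[Chapter 7]{Pin95}. We use two consequences.

\smallskip
\noindent{\bf(M1)} If $u_1,\dots,u_N$ span distinct extreme rays of $\sP$, then none of them is bounded above by the sum of the others.

\noindent{\bf(M2)} If $\sP$ contains $N$ linearly independent functions, then $\dim V\ge N$.
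\smallskip

Let $p^\SS_t(\phi)$ be the heat kernel of $\SS$ between two points at distance $\phi$. By \cite[Theorem 1]{NSS19},
\begin{equation}\label{e:NSS}
p^\SS_t(\phi)\asymp t^{-(d-1)/2}(t+\pi-\phi)^{-(d-2)/2}e^{-\phi^2/(4t)},\qquad 0<t\le1,\ 0\le\phi\le\pi.
\end{equation}
For $a\in\R$, let $Z_a:=(a-4,a+4)\times\SS$. For $m\ge4$, let $G_{a,m}$ be the Dirichlet Green function of $m^2-\Delta$ in $Z_a$, and define
\begin{equation}\label{e:zeta}
\Gamma(m):=m^{\gamma+d-4}e^{-\theta m},\qquad
\zeta_z(x):=\exp\Big(-\frac{2m}\theta\,\dd(x,z)^2\Big)\1_{B(z,1)}(x).
\end{equation}
The next lemma is the only place in the upper bound where the definition of $\theta_N$ is used.

\begin{lem}\label{l:pair}
There exists $c=c(d,N)>0$ with the following property. Let $m\ge4$, $|b-a|\le1$ and $z_1,\dots,z_N\in\{b\}\times\SS$, and let $x_i,y_i\in B(z_i,1)$ for $1\le i\le N$. Then there are $i\ne j$ such that
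$$
G_{a,m}(x_i,y_j)\,G_{a,m}(x_j,y_i)\ge c\,\Gamma(m)^2\,\zeta_{z_i}(x_i)\zeta_{z_i}(y_i)\zeta_{z_j}(x_j)\zeta_{z_j}(y_j).
$$
\end{lem}

\pf For $x,y\in\sC$, put
$$
\rho(x,y)^2:=\begin{cases}(s(x)-s(y))^2+\pi^2&\text{if }N=2,\\ \dd(x,y)^2&\text{if }N\ge3.\end{cases}
$$
We first show that, for $x,y\in[a-2,a+2]\times\SS$,
\begin{equation}\label{e:Glower}
G_{a,m}(x,y)\ge c\,m^{\gamma+d-4}\exp\Big(-\frac m{2\theta}\big(\theta^2+\rho(x,y)^2\big)\Big).
\end{equation}
A Brownian bridge of duration $t\le1$ between two points of $[a-2,a+2]$ stays in $(a-4,a+4)$ with probability at least $c$. Hence the Dirichlet heat kernel of this interval is at least $ct^{-1/2}e^{-(s(x)-s(y))^2/(4t)}$. By \eqref{e:NSS}, $p_t^\SS(\phi)$ is at least $ct^{-(d-1)/2}e^{-\phi^2/(4t)}$. It is also at least $ct^{-d+3/2}e^{-\pi^2/(4t)}$, because $(1+\xi)^{-(d-2)/2}e^{\pi\xi/4}\ge c$ for $\xi=(\pi-\phi)/t\ge0$. We use the first bound when $N\ge3$ and the second when $N=2$. In both cases, with $\rho=\rho(x,y)$,
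$$
G_{a,m}(x,y)\ge c\int_0^1t^{-(\gamma+d-5/2)}\exp\Big(-m^2t-\frac{\rho^2}{4t}\Big)dt.
$$
For $t=\theta(1+\tau)/(2m)$ with $|\tau|\le1/2$, we have
$$
m^2t+\frac{\rho^2}{4t}\le\frac m{2\theta}\Big(\theta^2+\rho^2+\tau(\theta^2-\rho^2)+2\rho^2\tau^2\Big).
$$
Integrate over $0\le\tau\le m^{-1/2}$ if $\rho\ge\theta$, and over $-m^{-1/2}\le\tau\le0$ otherwise. Since $\rho$ is bounded, this gives \eqref{e:Glower}.

Set $e_i:=\dd(x_i,z_i)^2+\dd(y_i,z_i)^2$. By \eqref{e:Glower}, it remains to find $i\ne j$ with
\begin{equation}\label{e:pair}
\rho(x_i,y_j)^2+\rho(x_j,y_i)^2\le2\theta^2+4(e_i+e_j).
\end{equation}
For $N=2$ this is immediate, since $s(z_1)=s(z_2)$.

Let $N\ge3$, and let $\bar z_i$ be the midpoint of a shortest geodesic from $x_i$ to $y_i$. By \eqref{e:theta}, there are $i\ne j$ such that the spherical components of $\bar z_i$ and $\bar z_j$ are at distance at most $\theta$. Since $(s(\bar z_i)-b)^2\le e_i/2$, we get $\dd(\bar z_i,\bar z_j)^2\le\theta^2+e_i+e_j$. Let $w$ be a midpoint of $\bar z_i$ and $\bar z_j$. The cylinder has non-negative sectional curvature, so Toponogov's theorem gives
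$$
\dd(x_k,w)^2+\dd(y_k,w)^2\le2\,\dd(\bar z_k,w)^2+\tfrac12\dd(x_k,y_k)^2\le\tfrac12\dd(\bar z_i,\bar z_j)^2+e_k,\qquad k=i,j.
$$
By the triangle inequality through $w$, the left side of \eqref{e:pair} is at most $2\,\dd(\bar z_i,\bar z_j)^2+2(e_i+e_j)$. This proves \eqref{e:pair}. \qed

\section{Interaction and flux estimates}\label{s:3}

Throughout this section we assume that $\dim V\ge N$, and we fix $u_1,\dots,u_N$ spanning distinct extreme rays of $\sP$. Define
$$
v_i:=\Big(u_i-\sum_{j\ne i}u_j\Big)^+,\qquad D_i:=\{v_i>0\}.
$$
The open sets $D_i$ are disjoint, and they are non-empty by (M1). The function $v_i$ solves \eqref{e:W} in $D_i$. By Kato's inequality, $\sigma_i:=(\Delta-W)v_i$ is a non-negative Radon measure on $\{s>s_*\}$.

Choose non-negative functions $f_i\in C_c^\infty(D_i)$, none identically zero, and $s_0$ such that all of them are supported in $\{s<s_0\}$. Put
$$
f:=\sum_if_i,\qquad F_i:=\int f_iv_i>0.
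$$
Let $T>s_0$ be large. Let $g_i\in H^1_0(D_i\cap\sC_T)$ solve $(W-\Delta)g_i=f_i$ in $D_i\cap\sC_T$, and extend it by zero. Let $g\in H_0^1(\sC_T)$ solve $(W-\Delta)g=f$ in $\sC_T$. By coercivity these functions exist and $0\le g_i\le g$, so they are bounded. Testing the equation for $g_i$ with $\varphi\min\{g_i/\eps,1\}$, where $\varphi\ge0$, and letting $\eps\to0$ shows that
\begin{equation}\label{e:sub}
(\Delta-W)g_i\ge0\quad\text{in }\{s_0<s<T\}.
\end{equation}
No constant below depends on $T$.

For each integer $a$ with $s_0+4<a<T-4$, let $m_a\ge4$ be a number such that
\begin{equation}\label{e:ma}
|W|\le m_a^2-1\quad\text{in }Z_a.
\end{equation}
Put $q_a:=m_a^2-W$, so that $q_a\ge1$ in $Z_a$. The {\it interaction} of $D_i$ and $D_j$ in $Z_a$ is
$$
I_{ij}(a):=\int_{Z_a}\int_{Z_a}G_{a,m_a}(x,y)\,(q_ag_i)(x)\,(q_av_j)(y)\,dx\,dy.
$$
We first show that the total interaction is bounded.

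\begin{lem}\label{l:inter}
For $i\ne j$, we have $\sum_aI_{ij}(a)\le8\int fu_j$.
\end{lem}

\pf The function $u_j-v_j$ is non-negative and satisfies $(W-\Delta)(u_j-v_j)=\sigma_j$. It therefore dominates the Green potential of $\sigma_j$ for $W-\Delta$ in $\sC_T$. By the symmetry of the Green function,
\begin{equation}\label{e:total}
\int_{\sC_T}g\,d\sigma_j\le\int f(u_j-v_j)\le\int fu_j.
\end{equation}

Fix $a$, and write $m$, $q$, $G$ for $m_a$, $q_a$, $G_{a,m_a}$. In $Z_a$ we have $(m^2-\Delta)g=qg$ and $g\ge0$. Hence $g\ge G(qg)\ge G(qg_i)$. We also have $(m^2-\Delta)v_j=qv_j-\sigma_j$ in $Z_a$, and $v_j\ge0$ on $\partial Z_a$. Hence $v_j\ge G(qv_j)-G\sigma_j$. Since $v_j=0$ on $D_i$, it follows that $G\sigma_j\ge G(qv_j)$ a.e.\ on $D_i\cap Z_a$. As $g_i$ vanishes outside $D_i$,
$$
\int_{Z_a}g\,d\sigma_j\ge\int_{Z_a}G(qg_i)\,d\sigma_j=\int_{Z_a}qg_i\,G\sigma_j\ge\int_{Z_a}qg_i\,G(qv_j)=I_{ij}(a).
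$$
Each point lies in at most eight of the slabs $Z_a$. Summing over $a$ and using \eqref{e:total} completes the proof. \qed

We next show that $g_i$ and $v_i$ cannot both be small on a cross section. Consider the vector field $J_i:=g_i\nabla v_i-v_i\nabla g_i$. Let $\eta\in H^1(\sC_T)$ be bounded and vanish near $\{s=T\}$. Then $\eta v_i$ and $\eta g_i$ belong to $H^1_0(D_i\cap\sC_T)$. Testing the equation for $g_i$ with $\eta v_i$, testing the equation for $v_i$ with $\eta g_i$, and subtracting, we obtain
\begin{equation}\label{e:div}
-\int J_i\cdot\nabla\eta=\int f_iv_i\eta.
\end{equation}
Taking for $\eta$ a piecewise linear function of $s$ gives
\begin{equation}\label{e:flux}
\int_{\{b<s<b+\ell\}}|J_i|\ge F_i\,\ell\qquad\text{whenever }s_0<b<b+\ell<T.
\end{equation}

\begin{lem}\label{l:flux}
Let $\ell>0$, let $n\ge1$ be an integer, and suppose that $L:=n\ell\le1/4$. Let $s_0+1<b<T-1$, and suppose that $W\ge-\ell^{-2}$ on $\{|s-b|<1\}$. Let $\sN_b$ be a maximal $L$-separated subset of $\{b\}\times\SS$. Then, with $c=c(d)>0$,
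$$
\sum_{z\in\sN_b}\Big(\int_{B(z,4L)}g_i\int_{B(z,4L)}v_i\Big)^{1/2}\ge c\,F_i^{1/2}L^{3/2}\ell^{(d-1)/2}.
$$
\end{lem}

\pf Write $J=J_i$. Fix $z\in\sN_b$, and denote the corresponding term on the left by $M=M(z)$. For $0\le k<n$, put
$$
\Sigma_k:=B(z,2L)\cap\{b+k\ell<s<b+(k+1)\ell\},\qquad j_k(z):=\int_{\Sigma_k}|J|.
$$
We claim that
\begin{equation}\label{e:claim}
\sum_{k=0}^{n-1}j_k(z)^{1/2}\le C\ell^{-d/2}L^{-1/2}M(z).
\end{equation}
If $M=0$, then $J=0$ a.e.\ in $B(z,4L)$ and there is nothing to prove. Otherwise, choose $t>0$ so that $w:=tv_i+t^{-1}g_i$ satisfies $\int_{B(z,4L)}w=2M$.

By \eqref{e:sub} and $\sigma_i\ge0$, we have $\Delta w\ge-\ell^{-2}w$ in $B(z,4L)$. The mean value inequality \cite[Theorem 8.17]{GT} gives $w(x)\le C\ell^{-d}\int_{B(x,\ell)}w$ for a.e.\ $x\in B(z,3L)$. Thus, if $E\subset B(z,3L)$ and $E^*$ is its $\ell$-neighborhood, then
\begin{equation}\label{e:mv}
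\int_Ew^2\le C\ell^{-d}\Big(\int_{E^*}w\Big)^2.
\end{equation}

Let $\xi\ge0$ be a Lipschitz function vanishing outside $B(z,3L)$. We apply \eqref{e:div} with $\eta=\xi^2tv_i/(w+\eps)$. The right side of \eqref{e:div} is then zero, and
$$
\nabla\frac{tv_i}{w+\eps}=\frac{J+\eps t\nabla v_i}{(w+\eps)^2}.
$$
Since $|J|\le w(t|\nabla v_i|+t^{-1}|\nabla g_i|)$, we can let $\eps\to0$ by dominated convergence. With the convention $J/w=0$ on $\{w=0\}$, we get $\int\xi^2|J|^2w^{-2}\le2\int\xi|J||\nabla\xi|$. Hence
\begin{equation}\label{e:cacc}
\int\xi^2\frac{|J|^2}{w^2}\le4\int w^2|\nabla\xi|^2.
\end{equation}

Divide $B(z,3L)\setminus B(z,2L)$ into $n$ concentric shells of thickness $\ell$. Their $\ell$-neighborhoods lie in $B(z,4L)$ and overlap at most three times. So at least $n/2$ of the shells $E$ satisfy $\int_{E^*}w\le12M/n$. Choose $\xi$ radial, equal to $1$ on $B(z,2L)$, and decreasing to $0$ only across these shells, with $|\nabla\xi|\le2/L$. By \eqref{e:mv} and \eqref{e:cacc}, the numbers $e_k:=\int_{\Sigma_k}|J|^2w^{-2}$ satisfy
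$$
\sum_ke_k\le CL^{-2}\cdot n\cdot\ell^{-d}(M/n)^2=C\ell^{-d}L^{-2}M^2/n.
$$
The numbers $\alpha_k:=\int_{\Sigma_k^*}w$ satisfy $\sum_k\alpha_k\le6M$. By the Cauchy--Schwarz inequality and \eqref{e:mv}, $j_k(z)\le C\ell^{-d/2}e_k^{1/2}\alpha_k$. H\"older's inequality now gives
$$
\sum_kj_k(z)^{1/2}\le C\ell^{-d/4}\Big(\sum_ke_k\Big)^{1/4}\Big(\sum_k\alpha_k\Big)^{1/2}n^{1/4}\le C\ell^{-d/2}L^{-1/2}M,
$$
which is \eqref{e:claim}.

The balls $B(z,2L)$, $z\in\sN_b$, cover $\{b\le s\le b+L\}$. By \eqref{e:flux}, for each $k$,
$$
\sum_zj_k(z)^{1/2}\ge\Big(\sum_zj_k(z)\Big)^{1/2}\ge(F_i\ell)^{1/2}.
$$
Summing over $k$ and using \eqref{e:claim}, we get $n(F_i\ell)^{1/2}\le C\ell^{-d/2}L^{-1/2}\sum_zM(z)$. Since $n=L/\ell$, this is the assertion. \qed

The interaction involves $q_ag_i$ and $q_av_i$, and $q_a$ may be much smaller than $m_a^2$. The last lemma of this section shows that nothing is lost after averaging with a Gaussian weight.

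\begin{lem}\label{l:qmass}
There exist $m_0,c>0$, depending only on $d$ and $N$, with the following property. Let $m\ge m_0$ and suppose that $q:=m^2-W\ge1$ in $B(z,1)$. If $w\ge0$ and $(\Delta-W)w\ge0$ in $B(z,1)$, then
$$
\int\zeta_z^2\,qw\ge c\,m^2\int_{B(z,4m^{-1/2})}w.
$$
\end{lem}

\pf Put $r:=\dd(\cdot,z)$, $K:=4/\theta$ and $r_1:=1/(8K)$, so that $\zeta_z^2=e^{-Kmr^2}$ in $B(z,1)$. Let $\eta:=\chi(r)e^{-2Kmr^2}$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1/2]$, and vanishes on $[3/4,\infty)$.

In $B(z,1)$ the function $r^2$ is smooth and $\Delta r^2\ge0$. Hence, for $r\le r_1$, we have $\Delta\eta\le16K^2m^2r^2\eta\le m^2\eta/4$. For $r_1\le r<1$ and large $m$, we have $|\Delta\eta|\le Cm^2e^{-Kmr_1^2}\zeta_z^2\le\zeta_z^2$. Since $\int w\Delta\eta\ge\int Ww\eta$,
$$
\int\eta\,qw\ge\int(m^2\eta-\Delta\eta)w\ge\frac34m^2\int_{B(z,r_1)}\eta w-\int\zeta_z^2w.
$$
Now use $\eta\le\zeta_z^2$, $q\ge1$, and $\eta\ge e^{-32K}$ on $B(z,4m^{-1/2})\subset B(z,r_1)$. \qed

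\section{Upper bounds on the Picard dimension}\label{s:4}

\begin{prop}\label{p:upper}
Let $m:[0,\infty)\to[1,\infty)$ be non-decreasing. Suppose that $V$ satisfies \eqref{e:class} and that $\dim V\ge N$. Then
$$
\int_0^\infty m(s)^\gamma e^{-\theta m(s)}ds<\infty.
$$
If in addition $V\ge0$ near the origin, then the same holds with $\gamma$ replaced by $\gamma+(d-1)/2$.
\end{prop}

\pf We use the notation of Section \ref{s:3}. Take $s_0>0$ so large that the hypotheses on $V$ hold for $s>s_0$. Let $m_a:=m(a+4)+C_1$, where $C_1$ is a constant so large that \eqref{e:ma} holds and $m_a\ge\max\{m_0,16\}$.

Fix $a$, and write $m$, $q$, $G$ for $m_a$, $q_a$, $G_{a,m_a}$. In the general case, take $\ell:=1/m$ and $n:=\lfloor m^{1/2}\rfloor$. If $V\ge0$, take $\ell:=m^{-1/2}$ and $n:=1$. In both cases $W\ge-\ell^{-2}$ in $Z_a$, and $L:=n\ell$ satisfies $\frac12m^{-1/2}\le L\le m^{-1/2}$. We will prove that
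\begin{equation}\label{e:slab}
\sum_{i\ne j}I_{ij}(a)\ge c\,(m\ell)^{d-1}m^\gamma e^{-\theta m},
\end{equation}
where $c>0$ depends only on $d$, $N$ and $F_1,\dots,F_N$.

Let $b\in[a,a+1)\cap(a+L\mathbb Z)$. For $z\in\sN_b$, define
$$
A_i(z):=\int\zeta_z^2\,qg_i,\qquad B_i(z):=\int\zeta_z^2\,qv_i,\qquad S_i:=\sum_{z\in\sN_b}\sqrt{A_i(z)B_i(z)}.
$$
Lemma \ref{l:qmass} applies to both $g_i$ and $v_i$. Together with Lemma \ref{l:flux}, it gives
\begin{equation}\label{e:S}
S_i\ge S:=c\,m^2L^{3/2}\ell^{(d-1)/2},\qquad1\le i\le N.
\end{equation}

Choose independent random triples $(z_i,x_i,y_i)$, $1\le i\le N$, as follows. The point $z_i$ equals $z\in\sN_b$ with probability $\sqrt{A_i(z)B_i(z)}/S_i$. Given $z_i=z$, the points $x_i$ and $y_i$ are independent, with densities $\zeta_z^2qg_i/A_i(z)$ and $\zeta_z^2qv_i/B_i(z)$. Set
$$
t_i:=\sqrt{\frac{A_i(z_i)}{B_i(z_i)}},\qquad X_{ij}:=\frac{t_i}{t_j}\cdot\frac{G(x_i,y_j)}{\zeta_{z_i}(x_i)\,\zeta_{z_j}(y_j)}.
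$$
The factors $t_i$ and $t_j$ cancel in the product $X_{ij}X_{ji}$. By Lemma \ref{l:pair}, almost surely there is a pair $i\ne j$ with $X_{ij}X_{ji}\ge c\,\Gamma(m)^2$. Hence
\begin{equation}\label{e:X}
\sum_{i\ne j}X_{ij}\ge c\,\Gamma(m)\quad\text{a.s.}
\end{equation}
On the other hand, for $i\ne j$, the definition of the triples gives
$$
S_iS_j\,\E X_{ij}\le\sum_{z,z'\in\sN_b}\iint G(x,y)\,\zeta_z(x)\zeta_{z'}(y)\,(qg_i)(x)\,(qv_j)(y)\,dx\,dy.
$$
Denote the right side by $I_{ij}(a,b)$. By \eqref{e:S} and \eqref{e:X},
$$
\sum_{i\ne j}I_{ij}(a,b)\ge c\,S^2\,\Gamma(m).
$$
The union of the sets $\sN_b$ is $L$-separated, and $L\asymp m^{-1/2}$. Therefore $\sum_b\sum_{z\in\sN_b}\zeta_z\le C$, and so $\sum_bI_{ij}(a,b)\le CI_{ij}(a)$. There are at least $1/L$ values of $b$. We conclude that
$$
\sum_{i\ne j}I_{ij}(a)\ge cL^{-1}S^2\,\Gamma(m)\ge c\,m^3\ell^{d-1}\cdot m^{\gamma+d-4}e^{-\theta m},
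$$
which is \eqref{e:slab}.

In the general case $m\ell=1$, and for $V\ge0$ we have $m\ell=m^{1/2}$. Let $\gamma'$ be $\gamma$ or $\gamma+(d-1)/2$ accordingly. We sum \eqref{e:slab} over $a$, apply Lemma \ref{l:inter}, and let $T\to\infty$. This gives $\sum_am_a^{\gamma'}e^{-\theta m_a}<\infty$. The function $t\mapsto t^{\gamma'}e^{-\theta t}$ is comparable to a decreasing function on $[1,\infty)$, and it changes by a bounded factor when $t$ is shifted by $C_1$. Since $s\mapsto m(s)$ is non-decreasing, the corresponding integral converges. \qed

\section{Optimality of the bounds}\label{s:5}

In this section we construct potentials with $N$ narrow wells running along the cylinder. We first write down a positive function $h$, and then define the potential by $W:=\Delta h/h$.

Put $\nu:=(d-2)/2$. For $\kappa>0$, let $\Phi_\kappa$ be the solution on $[0,\pi)$ of
$$
\Phi''+2\nu\cot t\;\Phi'=\kappa^2\Phi,\qquad\Phi(0)=1,\quad\Phi'(0)=0.
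$$
For $\omega_0\in\SS$, the function $\Phi_\kappa(\pi-\angle(\cdot,\omega_0))$ is smooth on $\SS\setminus\{\omega_0\}$ and solves $\Delta_\SS F=\kappa^2F$ there. The following estimates are of the usual Liouville--Green type.

\begin{lem}\label{l:Phi}
The function $\Phi_\kappa$ is increasing. There exists $K=K(d)$ such that, for all large $\kappa$ and with constants depending only on $d$,
\begin{align}
\Phi_\kappa(t)&\asymp(1+\kappa\sin t)^{-\nu}e^{\kappa t},&&0\le t\le\pi-K/\kappa,\label{e:Phi1}\\
|\Phi_\kappa'(t)/\Phi_\kappa(t)-\kappa|&\le C/\sin t,&&K/\kappa\le t\le\pi-K/\kappa,\label{e:Phi2}\\
0\le\partial_\kappa^j\Phi_\kappa(t)&\le C\Phi_\kappa(t),&&0\le t\le\pi-K/\kappa,\quad j=1,2.\label{e:Phi3}
\end{align}
\end{lem}

\pf We have
$$
\Phi_\kappa(t)=1+\kappa^2\int_0^t(\sin\tau)^{-2\nu}\int_0^\tau(\sin\sigma)^{2\nu}\Phi_\kappa(\sigma)\,d\sigma\,d\tau.
$$
By iteration, $\Phi_\kappa(t)$ is increasing in $t$ and is a power series in $\kappa$ with non-negative coefficients. Moreover, $\Phi_\kappa'\le\kappa^2t\Phi_\kappa$ for $t\le\pi/2$. So, for any fixed $K$, we have $\Phi_\kappa\asymp1$ and $\Phi'_\kappa\le C\kappa$ on $[0,K/\kappa]$.

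In the variable $\xi=\kappa t$, the function $y=(\sin t)^\nu\Phi_\kappa(t)$ satisfies $y_{\xi\xi}=(1+P)y$ with $|P|\le C(\kappa\sin t)^{-2}$. Choose $K\ge2$ so that $|P|\le1/2$ on $[K,\pi\kappa-K]$. The function $\psi:=y_\xi/y$ is non-negative and bounded at $\xi=K$. It satisfies $\psi_\xi=1+P-\psi^2$, so it stays non-negative on this interval. From $(\psi-1)_\xi+(\psi+1)(\psi-1)=P$, we get
$$
|\psi(\xi)-1|\le Ce^{-(\xi-K)}+\int_K^\xi e^{-(\xi-\xi')}|P(\xi')|\,d\xi'\le C(\kappa\sin t)^{-2}.
$$
This gives \eqref{e:Phi2}. The right side has a bounded integral over $[K,\pi\kappa-K]$, which gives \eqref{e:Phi1}. Finally, the non-negativity of the coefficients implies $0\le\partial_\kappa^j\Phi_\kappa\le j!\,\Phi_{\kappa+1}$, and \eqref{e:Phi3} follows from \eqref{e:Phi1}. \qed

\begin{prop}\label{p:example}
There exist $b_0,C_0>0$, depending only on $d$, with the following property. Let $b\ge b_0$, and let $\kappa(s)$ and $\mu(s)$ be smooth functions such that, for large $s$,
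\begin{equation}\label{e:km}
\kappa\asymp\log s,\qquad\kappa^{1/2}\le\mu\le\kappa,\qquad|\kappa'|+|\kappa''|+|\mu'|\le C\,\frac{\log s}s,
\end{equation}
and
\begin{equation}\label{e:kmint}
\int^\infty\mu^{-1}\kappa^{\gamma+1/2}e^{-\theta\kappa}\,ds<\infty.
\end{equation}
Then there is a smooth function $W$, defined for large $s$, such that
\begin{equation}\label{e:Wbounds}
\mu^2-C_0\kappa^2/b-1\le W\le\mu^2+\kappa^2+1,
\end{equation}
equation \eqref{e:W} has a positive solution, and the Picard dimension is at least $N$.
\end{prop}

\pf Throughout the proof $s$ is large. Constants other than $b_0$ and $C_0$ may depend on $b$, $N$, $\kappa(\cdot)$ and $\mu(\cdot)$.

\smallskip
\noindent{\it Step 1: One well.} Choose $\omega_1,\dots,\omega_N\in\SS$ at mutual distances at least $\theta$, and let $r_i:=\angle(\cdot,\omega_i)$. Fix a smooth, concave, non-decreasing function $\varrho$ on $\R$ with $\varrho(t)=t$ for $t\le0$ and $\varrho$ constant on $[1,\infty)$. With $\kappa=\kappa(s)$, define
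$$
L_i:=\log\Phi_\kappa(\pi-r_i)-\pi\kappa+3b,\qquad F_i:=\exp\big(b\,\varrho(L_i/b)\big),\qquad U_i:=\{r_i\le4b/\kappa\}.
$$
By \eqref{e:Phi1} and monotonicity, if $b_0\ge K$ is large enough, then $L_i\ge b$ for $r_i\le b/\kappa$ and $L_i\le0$ outside $U_i$. Thus $F_i$ is constant near $\{r_i=0\}$ and is smooth everywhere. Also, $F_i\asymp1$ on $U_i$, and $F_i=e^{L_i}$ outside $U_i$.

Since $\Delta_\SS L_i=\kappa^2-|\nabla_\SS L_i|^2$, we have
$$
\frac{\Delta_\SS F_i}{F_i}=\varrho'\kappa^2+\Big(\varrho'^2-\varrho'+\frac{\varrho''}b\Big)|\nabla_\SS L_i|^2,
$$
where $\varrho'$ and $\varrho''$ are evaluated at $L_i/b$. For $b/\kappa\le r_i\le4b/\kappa$, \eqref{e:Phi2} gives $|\nabla_\SS L_i|^2=\kappa^2(1+O(1/b))$, with an implied constant depending only on $d$. As $0\le\varrho'\le1$ and $\varrho''\le0$, it follows that
\begin{equation}\label{e:Fi}
-\frac{C_0\kappa^2}b\le\frac{\Delta_\SS F_i}{F_i}\le\kappa^2,\qquad\text{and}\qquad\frac{\Delta_\SS F_i}{F_i}=\kappa^2\ \text{ outside }U_i.
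\end{equation}
By \eqref{e:Phi3} and \eqref{e:km},
\begin{equation}\label{e:Fs}
|\partial_sF_i|+|\partial_s^2F_i|\le C\,\frac{\log s}s\,F_i.
\end{equation}
Let $E(s):=\exp(\int^s\mu)$, $\phi_i:=EF_i$ and $W_i:=\Delta\phi_i/\phi_i$. Then
\begin{equation}\label{e:Wi}
W_i=\mu^2+\frac{\Delta_\SS F_i}{F_i}+O\Big(\frac{\log^2s}s\Big).
\end{equation}

\smallskip
\noindent{\it Step 2: The potential.} Put
$$
F:=\sum_iF_i,\qquad h:=EF,\qquad W:=\frac{\Delta h}h=\sum_j\frac{F_j}F\,W_j,\qquad\sH:=\Delta-W.
$$
Then $h$ is a positive solution of \eqref{e:W}, and \eqref{e:Wbounds} follows from \eqref{e:Fi} and \eqref{e:Wi}.

We now show that each $\phi_i$ is an approximate solution. We have
$$
|\sH\phi_i|=\Big|E\sum_{j\ne i}\frac{F_iF_j}F\,(W_i-W_j)\Big|\le E\sum_{j\ne i}\min\{F_i,F_j\}\,|W_i-W_j|.
$$
Let $j\ne i$. On $U_i$ we have $r_j\ge\theta-4b/\kappa$. By \eqref{e:Phi1} and monotonicity, on $U_i$,
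\begin{equation}\label{e:cross}
F_j\le C\kappa^{\gamma-3/2}e^{-\theta\kappa}.
\end{equation}
Indeed, the power of $\kappa$ is $0$ when $\theta=\pi$, and it is $-\nu$ when $\theta\le2\pi/3$. The same bound holds for $F_i$ on $U_j$. On $U_i\cup U_j$ we also have $|W_i-W_j|\le C\kappa^2$ and $E\le Ch$.

Outside $U_i\cup U_j$, we have $|W_i-W_j|\le Cs^{-1}\log^2s$. Since $\max\{r_i,r_j\}\ge\theta/2$, we also have $\min\{F_i,F_j\}\le Ce^{-\theta\kappa/2}$. As $\kappa\ge c\log s$, there is $\alpha>0$ such that, for all large $s$,
\begin{equation}\label{e:error}
|\sH\phi_i|\le C\kappa^{\gamma+1/2}e^{-\theta\kappa}h+s^{-1-\alpha}E.
\end{equation}

\smallskip
\noindent{\it Step 3: A barrier.} Let
$$
\beta(s):=\mu^{-1}\kappa^{\gamma+1/2}e^{-\theta\kappa}+\kappa^2s^{-1-\alpha},\qquad\chi(s):=\int_s^\infty\beta.
$$
By \eqref{e:kmint}, $\chi$ is finite and tends to $0$. For large $s$ we have $|\beta'|\le\beta$, and $\partial_s\log h=\mu+o(1)$ by \eqref{e:Fs}. Hence
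\begin{equation}\label{e:bar1}
\sH(\chi h)=(\chi''+2\chi'\partial_s\log h)\,h\le-\mu\beta h.
\end{equation}
Next, by \eqref{e:Wi},
$$
\sH(s^{-1-\alpha}E)=s^{-1-\alpha}E\,\Big(o(1)-\frac{\Delta_\SS F}F\Big).
$$
By \eqref{e:Fi}, this is at most $-s^{-1-\alpha}E$ outside $\bigcup_jU_j$, and at most $C\kappa^2s^{-1-\alpha}h$ on $\bigcup_jU_j$, where $E\le Ch$. Combining this with \eqref{e:error} and \eqref{e:bar1}, we find constants $A$ and $s_*$ such that $\Psi:=A\chi h+s^{-1-\alpha}E$ satisfies
$$
\sH\Psi\le-|\sH\phi_i|\quad\text{on }\{s\ge s_*\},\qquad1\le i\le N.
$$
Multiplying $\Psi$ by a constant greater than $1$, we may also assume that $\Psi\ge h$ on $\{s=s_*\}$.

\smallskip
\noindent{\it Step 4: The solutions.} Let $w_i^T$ solve $\sH w=0$ in $\sC_T$, with boundary values $0$ on $\{s=s_*\}$ and $\phi_i$ on $\{s=T\}$. By the maximum principle,
$$
0\le w_i^T\le h\qquad\text{and}\qquad|w_i^T-\phi_i|\le\Psi\quad\text{in }\sC_T.
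$$
Along a subsequence $T\to\infty$, we obtain $w_i\in\sP$ with $|w_i-\phi_i|\le\Psi$. On the line $\{\omega=\omega_j\}$ we have $F\asymp1$, so $\Psi/h\to0$ there. Together with \eqref{e:cross}, this gives
$$
\lim_{s\to\infty}\frac{w_i(s,\omega_j)}{h(s,\omega_j)}=\begin{cases}1&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
$$
Thus $w_1,\dots,w_N$ are linearly independent, and (M2) completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:test}.} Proposition \ref{p:upper} shows that (ii) implies (i).

Suppose that (ii) fails, and write $\varphi(t):=t^\gamma e^{-\theta t}$. Since $\varphi$ is comparable to a decreasing function on $[1,\infty)$, we have $s\varphi(m(s))\le C\int_{s/2}^s\varphi(m)\le C$. Hence $m(s)\ge c\log s$ for large $s$. The function $m_1(s):=\min\{m(s),(2/\theta)\log s\}$ is non-decreasing, is comparable to $\log s$, and satisfies $\int^\infty\varphi(m_1)<\infty$.

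Let $\psi$ be a smooth probability density with compact support in $(1/2,1)$, and define
$$
\kappa(s):=\int m_1(s\tau)\psi(\tau)\,d\tau-1,\qquad\mu:=\kappa^{1/2}.
$$
Then $m_1(s/2)-1\le\kappa(s)\le m(s)-1$ and $|\kappa^{(j)}(s)|\le Cs^{-j}\log s$ for $j=1,2$. So \eqref{e:km} and \eqref{e:kmint} hold. Apply Proposition \ref{p:example} with $b\ge\max\{b_0,2C_0\}$. For large $s$, \eqref{e:Wbounds} gives
$$
-m^2\le W-\frac{(d-2)^2}4\le(\kappa+1)^2\le m^2.
$$
The potential $V$ corresponding to $W$ under \eqref{e:W} therefore satisfies \eqref{e:class} and $\dim V\ge N$. Hence (i) fails. \qed

\noindent{\bf Proof of Theorem \ref{t:killing}.} First let $N=A(d,\lambda)+1$, so that $\lambda\theta_N\le1$. Take $m(s)=\lambda\log s$ for large $s$. Since $\gamma_N+(d-1)/2\ge2$,
$$
\int^\infty m(s)^{\gamma_N+(d-1)/2}e^{-\theta_Nm(s)}ds\ge c\int^\infty\frac{ds}s=\infty.
$$
By Proposition \ref{p:upper}, every potential satisfying \eqref{e:loglog} has $\dim V\le A(d,\lambda)$.

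If $A(d,\lambda)=1$, the bound is attained by $V=0$. Otherwise let $N=A(d,\lambda)$, so that $\lambda\theta_N>1$. Choose $\lambda'>1/\theta_N$ and $\eps\in(0,1)$ with $(1+2\eps^2)\lambda'^2\le\lambda^2$. Apply Proposition \ref{p:example} with
$$
\kappa=\lambda'\log s,\qquad\mu=\eps\kappa,\qquad b\ge\max\{b_0,2C_0\eps^{-2}\}.
$$
For large $s$, \eqref{e:Wbounds} gives $(d-2)^2/4\le W\le\lambda^2\log^2s$. The corresponding potential is smooth and satisfies \eqref{e:loglog} and $\dim V\ge N$. Multiplying it by a smooth cut-off function equal to $1$ near the origin, we obtain a potential on $\R^d_0$ with the same properties.

Finally, $A(d,\lambda)=1$ if and only if $1/\lambda\ge\pi$. \qed

\section{Homogeneity, the Liouville property and heat kernel limits}\label{s:6}

\noindent{\bf Proof of Corollary \ref{c:homog}.} Choose $\lambda>1/\pi$ so close to $1/\pi$ that $\lambda\le3/(2\pi)$ and $\sqrt c\,\lambda\le1/\pi$. Then $A(d,\lambda)=2$ and $A(d,\sqrt c\,\lambda)=1$. Theorem \ref{t:killing} provides a smooth $V\ge0$ satisfying \eqref{e:loglog} with $\dim V=2$. The potential $cV$ satisfies \eqref{e:loglog} with $\sqrt c\,\lambda$ in place of $\lambda$, so $\dim(cV)=1$. \qed

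\noindent{\bf Proof of Corollary \ref{c:Liouville}.} The case $V=0$ a.e.\ is classical. Otherwise $\Delta-V$ has a Green function on $\R^d$. The extreme rays of the cone of non-negative entire solutions then correspond to the minimal Martin boundary points at infinity; see \cite{Mu86,Pi94}. By the Kelvin transform, their number is $\dim V^*$, where $V^*(x):=|x|^{-4}V(x/|x|^2)$. The uniqueness of $h$ and the sharpness of the constant $1/\pi^2$ now follow from Theorem \ref{t:killing}.

The passage from uniqueness to the ratio limit is known \cite{Da97,Pi06}, and we recall the argument. Since $V\ge0$ tends to zero at infinity, the bottom of the spectrum of $-\Delta+V$ is zero. Hence $t^{-1}\log p(t,x,x)\to0$ as $t\to\infty$. By the spectral theorem, $\log p(t,x,x)$ is convex and non-increasing in $t$, so $\partial_tp(t,x,x)=o(p(t,x,x))$. The spectral theorem also gives
$$
|\partial_tp(t,x,y)|^2\le|\partial_tp(t,x,x)|\,|\partial_tp(t,y,y)|.
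$$
By the parabolic Harnack inequality and interior regularity, the functions
$$
(\tau,x,y)\mapsto\frac{p(t+\tau,x,y)}{p(t,0,0)},\qquad0\le\tau\le1,
$$
are locally bounded and equicontinuous for large $t$. The estimates above show that every limit point as $t\to\infty$ is independent of $\tau$. Such a limit point is therefore a non-negative solution of \eqref{e:main} in each of $x$ and $y$, and it equals $1$ at $(0,0)$. By uniqueness, it is $h(x)h(y)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{AHS91} M. S. Ashbaugh, E. M. Harrell and R. Svirsky. On minimal and maximal eigenvalue gaps and their causes. {\it Pacific J. Math.} {\bf 147} (1991), 1--24.

\bibitem{BCN97} H. Berestycki, L. Caffarelli and L. Nirenberg. Further qualitative properties for elliptic equations in unbounded domains. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 25} (1997), 69--94.

\bibitem{CKS25} S. Cho, P. Kim and R. Song. Heat kernel estimates for Schr\"odinger operators with supercritical killing potentials. arXiv:2501.17440.

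\bibitem{CS99} J. H. Conway and N. J. A. Sloane. {\it Sphere Packings, Lattices and Groups}. Third edition, Springer, 1999.

\bibitem{Da97} E. B. Davies. Non-Gaussian aspects of heat kernel behaviour. {\it J. London Math. Soc.} {\bf 55} (1997), 105--125.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. {\it Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{Gr90} A. Grigor'yan. Dimension of spaces of harmonic functions. {\it Math. Notes} {\bf 48} (1990), 1114--1118.

\bibitem{Ha26} T. Hara. Boundary Harnack principle for abstract supersolutions on uniform domains. arXiv:2611.01586.

\bibitem{Ha80} E. M. Harrell. Double wells. {\it Comm. Math. Phys.} {\bf 75} (1980), 239--261.

\bibitem{IKO17} K. Ishige, Y. Kabeya and E. M. Ouhabaz. The heat kernel of a Schr\"odinger operator with inverse square potential. {\it Proc. London Math. Soc.} {\bf 115} (2017), 381--410.

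\bibitem{Ka79} M. Kawamura. On a conjecture of Nakai on Picard principle. {\it J. Math. Soc. Japan} {\bf 31} (1979), 359--371.

\bibitem{KN76} M. Kawamura and M. Nakai. A test of Picard principle for rotation free densities, II. {\it J. Math. Soc. Japan} {\bf 28} (1976), 323--342.

\bibitem{MS04} P. D. Milman and Yu. A. Semenov. Global heat kernel bounds via desingularizing weights. {\it J. Funct. Anal.} {\bf 212} (2004), 373--398.

\bibitem{Mu86} M. Murata. Structure of positive solutions to $(-\Delta+V)u=0$ in $\R^n$. {\it Duke Math. J.} {\bf 53} (1986), 869--943.

\bibitem{Na74} M. Nakai. Martin boundary over an isolated singularity of rotation free density. {\it J. Math. Soc. Japan} {\bf 26} (1974), 483--507.

\bibitem{NT84} M. Nakai and T. Tada. The distribution of Picard dimensions. {\it Kodai Math. J.} {\bf 7} (1984), 1--15.

\bibitem{NT85} M. Nakai and T. Tada. Nonmonotoneity of Picard principle. {\it Trans. Amer. Math. Soc.} {\bf 292} (1985), 629--644.

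\bibitem{NSS19} A. Nowak, P. Sj\"ogren and T. Z. Szarek. Sharp estimates of the spherical heat kernel. {\it J. Math. Pures Appl.} {\bf 129} (2019), 23--33.

\bibitem{Pi94} Y. Pinchover. On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 11} (1994), 313--341.

\bibitem{Pi06} Y. Pinchover. On Davies' conjecture and strong ratio limit properties for the heat kernel. In {\it Potential Theory in Matsue}, Adv. Stud. Pure Math. {\bf 44}, Math. Soc. Japan, 2006, 339--352.

\bibitem{Pin95} R. G. Pinsky. {\it Positive Harmonic Functions and Diffusion}. Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
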